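\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\grM}{{\mathfrak M}}
\newcommand{\grm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The impact function of the $k$th powers]{Logarithmic moments of Fourier coefficients\\ and the impact function of the $k$th powers}
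\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge 3$ and every sufficiently small $\alpha>0$, we determine exactly the least Schnirelmann density of the sum of the $k$th powers and a set of density at least $\alpha$. It is never smaller than $\alpha^{1-1/k}$, and it takes this value when $1/\alpha$ is a $k$th power. The proof rests on an estimate for a logarithmic moment of the number of representations of an integer as the sum of a smooth $k$th power and an element of an arbitrary set.
\end{abstract}
\maketitle

\section{Introduction}
A sequence of density zero may raise the density of every set of intermediate density to which it is added. Khintchine \cite{Khi} discovered that the squares have this property, and Erd\H os \cite{Erd} showed that all additive bases share it. The size of the increase is a more delicate matter. The inequality of Pl\"unnecke \cite{Plu} bounds it from below in terms of the order of the basis. For the $k$th powers this order is at least $2^k$, whereas the growth of their counting function suggests that they should behave like a basis of order $k$. We show here that, at small densities, they do precisely that.

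Some definitions are needed to state the result. The Schnirelmann density of a set $\cA\subseteq \NN=\{1,2,\ldots\}$ is
$$\sigma(\cA)=\inf_{n\in \NN}n^{-1}|\cA\cap[1,n]|.$$
Let $k\ge 3$, and write $\cK=\{0,1,2^k,3^k,\ldots\}$. The {\it impact function} of $\cK$ is defined for $0<\alpha\le 1$ by
$$\phi_k(\alpha)=\inf\{\sigma(\cA+\cK):\cA\subseteq \NN,\ \sigma(\cA)\ge \alpha\}.$$

\begin{theorem}\label{thm1}
For each $k\ge 3$ there is a positive number $\alpha_0=\alpha_0(k)$ such that, whenever $0<\alpha\le \alpha_0$, one has
$$\phi_k(\alpha)=\min_{1\le n\le 1/\alpha}\frac{\lceil n^{1/k}\rceil}{n},$$
the minimum being over integers $n$. In particular, every set $\cA\subseteq \NN$ with $\sigma(\cA)\le \alpha_0$ satisfies
\begin{equation}\label{1.1}
\sigma(\cA+\cK)\ge \sigma(\cA)^{1-1/k}.
\end{equation}
\end{theorem}

Thus $\phi_k(\alpha)\sim \alpha^{1-1/k}$ as $\alpha\to 0$, and the two sides are equal when $1/\alpha$ is a large $k$th power. We deduce the theorem from an estimate for finite sets. When $P\in \NN$, put $\cK(P)=\{1,2^k,\ldots ,P^k\}$.

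\begin{theorem}\label{thm2}
Let $k\ge 3$ and $\eta=2^{-k}k^{-3}$. Then for every set $\cE$ of $Z$ integers, with $1\le Z\le P^k$, one has
$$|\cE+\cK(P)|\gg PZ^{1-1/k}\min\{Z,P^k/Z\}^\eta .$$
\end{theorem}

Since $|\cE+\cK(P)|\ge |\cE|$, it follows that the inequality
\begin{equation}\label{1.2}
|\cE+\cK(P)|\gg P|\cE|^{1-1/k}
\end{equation}
holds for all finite sets of integers $\cE$.

Let us compare these conclusions with earlier work. The squares were examined by Ruzsa \cite{Ruz1988}, and for them (\ref{1.2}) is a special case of a theorem of Elekes, Nathanson and Ruzsa \cite{ENR} on convex sequences. When $k$ is $3$ or $4$, one can extract (\ref{1.2}), with the loss of a factor $P^\eps$, from the form of Davenport's method developed by Kawada and Wooley \cite{KW1,KW2}. That method depends on Weyl differencing, and it deteriorates exponentially as $k$ grows. For larger $k$ one may instead use the finite form of Pl\"unnecke's inequality, which asserts that $|\cE+\cB|\ge |\cE|^{1-1/h}|h\cB|^{1/h}$, where $h\cB$ is the $h$-fold sumset of $\cB$. This gives $\phi_k(\alpha)\gg \alpha^{1-1/h}$ whenever the sums of $h$ $k$th powers have positive lower density. The recent work of Chow and Dietmann \cite{CD} permits one to take $h\ll k$, and Davidson \cite{Dav} shows that a value $h<3.4365k$ is available for $k\ge 21$ (see \cite{DW} for further progress on the constants in Waring's problem). To reach the exponent $1-1/k$ in this way, one would need to know that the sums of $k$ $k$th powers have positive lower density, and this remains open for every $k\ge 3$. We know of no earlier determination of the exponent for any $k\ge 5$, nor of an exact formula for any $k\ge 3$.

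Our principal estimate has a better exponent than (\ref{1.2}), at the cost of a factor $P^\eps$.

\begin{theorem}\label{thm3}
Let $k\ge 3$. Then for every non-empty set $\cE$ of $Z$ integers, one has
$$|\cE+\cK(P)|\gg P^{-\eps}Z\min\bigl\{P,(P^k/Z)^{1/(k-1)}\bigr\}.$$
\end{theorem}

Two further consequences are worth recording. The first extends to all exponents a relation between exceptional sets found for cubes in \cite{KW1}. The second gives the exponent of the impact function when two powers are added.

\begin{corollary}\label{cor4}
Let $k\ge 3$ and $N\in \NN$, and suppose that $\cC\subseteq \NN$ omits exactly $X$ of the natural numbers not exceeding $2N$. Then the number of integers in $(N,2N]$ that are not the sum of an element of $\cC$ and a positive $k$th power is
$$O\Bigl( N^\eps X\bigl( N^{-1/k}+(X/N)^{1/(k-2)}\bigr)\Bigr).$$
\end{corollary}

\begin{corollary}\label{cor5}
Let $k\ge 3$. Then for every $\cA\subseteq \NN$ one has
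$$\sigma(\cA+\cK+\cK)\gg \sigma(\cA)^{1-2/k+\eps},$$
and here $1-2/k$ cannot be replaced by a smaller number.
\end{corollary}

The usual way to bound a sumset from below is through the second moment of a representation function $\rho(z)$. We work instead with
\begin{equation}\label{1.3}
\sum_{z\in \ZZ}\rho(z)\log \rho(z),
\end{equation}
where $\rho(z)$ is a weighted count of the solutions of $x+t^k=z$ with $x\in \cE$ and $t$ smooth. If a prime $p$ divides $t$, then $z\equiv x\pmod{p^k}$, and so the problem splits into smaller problems of the same kind, one for each residue class. This use of smooth numbers comes from the work of Vaughan \cite{Vau1989} and Wooley \cite{Woo} on Waring's problem. The difficulty in our setting is that $\cE$ is arbitrary, and might be concentrated in few classes modulo $p^k$ for every prime $p$ at our disposal. The advantage of (\ref{1.3}) is that, under iteration, it requires us to control the population of a class only at a {\it typical} sum $x+t^k$. Such a sum is well distributed modulo $q^k$ for each prime $q$ not dividing $t$, whatever the set $\cE$ may be. The few primes that do divide $t$ are handled by the counting argument behind Gallagher's larger sieve \cite{Gal}. Apart from normalisation, (\ref{1.3}) is an entropy, and we refer to Ruzsa \cite{Ruz2009} for the use of entropy in the study of sumsets.

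The method has its limitations. It depends on the homogeneity of $t^k$, and so does not apply to general polynomials. Moreover, one may suspect that the exponent $1/(k-1)$ in Theorem \ref{thm3} can be replaced by $1$, and this we do not prove.

In \S2 we state our estimate for the logarithmic moment, and deduce from it Theorem \ref{thm3} and Corollary \ref{cor4}. Two auxiliary mean values are bounded in \S3, and the iteration is carried out in \S4. Sets of nearly maximal size are treated by the circle method in \S5, and this completes the proof of Theorem \ref{thm2}. Finally, \S6 contains the proofs of Theorem \ref{thm1} and Corollary \ref{cor5}.

Throughout, $k\ge 3$ is fixed, and we put
$$\theta=1/(k-1)\quad \text{and}\quad \delta=2^{-k}.$$
The letter $\eps$ denotes an arbitrarily small positive number, not always the same. Constants implied by the symbols $\ll$, $\gg$ and $O$ may depend on $k$ and $\eps$, but never on the sets $\cA$, $\cC$ or $\cE$. We write $e(\xi)=e^{2\pi i\xi}$, and $d(l)$ for the number of divisors of $l$, and we interpret $0\log 0$ as $0$.

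\section{A logarithmic moment of Fourier coefficients}
We first construct the smooth numbers to be used. Fix $m\in \NN$, put $B=2(m+k)$, and let $R$ be an integer that is sufficiently large in terms of $m$ and $k$. In \S\S2--4, implied constants may depend also on $m$. Let $\cP$ be the set of primes in $(R,2R]$, and write
$$L=|\cP|\quad \text{and}\quad Y=(2R)^k,$$
so that $R/\log R\ll L\le R$. When $0\le n\le m$, define
$$\cT_n=\cP^n\times \{1,2,\ldots ,Y\}.$$
With each $\bt=(p_1,\ldots ,p_n,y)\in \cT_n$ we associate the integer $t=p_1\cdots p_ny$. Note that
\begin{equation}\label{2.1}
1\le t\le (2R)^{m+k}\le R^B.
\end{equation}

We call a set of integers {\it short} when it is non-empty and has diameter at most $R^{kB}$. Given a short set $\cE$, put
\begin{equation}\label{2.2}
g(\xi)=\sum_{x\in \cE}e(\xi x),\qquad F_n(\xi)=|\cT_n|^{-1}\sum_{\bt\in \cT_n}e(\xi t^k),
\end{equation}
and consider the Fourier coefficients
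$$\rho_n(z;\cE)=\int_0^1F_n(\xi)g(\xi)e(-z\xi)\dd\xi=|\cT_n|^{-1}\bigl|\{\bt\in \cT_n:z-t^k\in \cE\}\bigr|.$$
These lie in $[0,1]$, only finitely many are non-zero, and their sum over $z\in \ZZ$ is $|\cE|$. We define
$$H_n(\cE)=\sum_{z\in \ZZ}\rho_n(z;\cE)\log \rho_n(z;\cE),$$
and for $Z\ge 0$ we write
\begin{equation}\label{2.3}
\lambda_n(Z)=R^{-n}+(ZR^{-kn})^\theta .
\end{equation}
The next two sections are devoted to the following estimate.

\begin{theorem}\label{thm21}
Suppose that $0\le n\le m$, and that $\cE$ is a short set with $Z$ elements. Then
$$H_n(\cE)\le Z\log \bigl( (\log R)^{2n}\lambda_n(Z)\bigr).$$
\end{theorem}

Both in proving and in applying this theorem, we use the log-sum inequality \cite[Theorem 2.7.1]{CT}. This states that for finitely many real numbers $a_i\ge 0$ and $b_i>0$, one has
\begin{equation}\label{2.4}
\Bigl( \sum_ia_i\Bigr) \log \frac{\sum_ia_i}{\sum_ib_i}\le \sum_ia_i\log \frac{a_i}{b_i}.
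\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Given $\eps>0$, choose $m$ so that $(2k+1)/(m+k)\le \eps$. When $P$ is bounded, the conclusion follows from the trivial estimate $|\cE+\cK(P)|\ge Z$. We may therefore suppose that $P$ is large, and we take $R=\lfloor \tfrac12P^{1/(m+k)}\rfloor$. Then
$$(2R)^{m+k}\le P\le R^B\quad \text{and}\quad P\ll R^{m+k}.$$

Suppose first that $\cE$ has diameter at most $P^k$, so that $\cE$ is short. Let $\cF$ be the set of integers $z$ with $\rho_m(z;\cE)>0$. By (\ref{2.1}), we have $\cF\subseteq \cE+\cK(P)$. On applying (\ref{2.4}) with $a_z=\rho_m(z;\cE)$ and $b_z=1$ $(z\in \cF)$, we see that $Z\log (Z/|\cF|)\le H_m(\cE)$. Since $k\theta\le 2$, Theorem \ref{thm21} now gives
$$Z/|\cF|\le (\log R)^{2m}\lambda_m(Z)\ll R^{2k+1}\bigl( P^{-1}+(ZP^{-k})^\theta\bigr).$$
But $R^{2k+1}\le P^\eps$, and so the theorem holds for $\cE$.

In general, put $\cE_j=\cE\cap (jP^k,(j+1)P^k]$ for $j\in \ZZ$. No integer belongs to more than two of the sets $\cE_j+\cK(P)$. Since $|\cE_j|\le Z$, the case already treated shows that
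$$|\cE+\cK(P)|\ge \tfrac12\sum_j|\cE_j+\cK(P)|\gg P^{-\eps}\min\{P,(P^k/Z)^\theta\}\sum_j|\cE_j|,$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
Let $\cE$ consist of the negatives of the integers to be counted. We may suppose that $Z=|\cE|$ is positive. Take $P=\lfloor N^{1/k}\rfloor$. Then each element of $\cE+\cK(P)$ is the negative of an integer in $[1,2N]\setminus \cC$, whence
$$X\gg P^{-\eps}\min\{PZ,P^{k\theta}Z^{1-\theta}\}.$$
The corollary follows on solving this inequality for $Z$.
\end{proof}

\section{Two auxiliary mean values}
For small sets, Theorem \ref{thm21} follows from the second moment, by the divisor argument used in \cite{KW1}. Observe that when $l\in \NN$, one has
\begin{equation}\label{3.1}
\bigl|\{(u,v)\in \ZZ^2:u,v\ge 0\text{ and }u^k-v^k=l\}\bigr|\le d(l)\ll l^\eps .
\end{equation}
Indeed, $h=u-v$ is a positive divisor of $l$, and $(v+h)^k-v^k$ is strictly increasing for $v\ge 0$.

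\begin{lemma}\label{lem31}
Suppose that $0\le n\le m$, and that $\cE$ is a short set with $Z\le R^{n+k}$ elements. Then
$$\sum_{z\in \ZZ}\rho_n(z;\cE)^2\le ZR^{-n}.$$
\end{lemma}

\begin{proof}
The sum is $|\cT_n|^{-2}$ times the number of solutions of
$$x_1+t_1^k=x_2+t_2^k$$
with $x_1,x_2\in \cE$ and $\bt_1,\bt_2\in \cT_n$. By (\ref{2.1}), each integer $t$ that occurs has at most $B$ prime divisors in $\cP$, and so arises from at most $B^n$ elements of $\cT_n$. The number of solutions with $x_1=x_2$ is therefore $O(Z|\cT_n|)$. Since $\cE$ is short, it follows from (\ref{3.1}) that the number with $x_1\ne x_2$ is $O(Z^2R^\eps)$. As $|\cT_n|=L^nY\gg R^{n+k-\eps}$, we find that
$$\sum_{z\in \ZZ}\rho_n(z;\cE)^2\ll R^\eps \bigl( ZR^{-n-k}+Z^2R^{-2n-2k}\bigr)\ll ZR^{\eps-n-k}.$$
This suffices, because $R$ is large.
\end{proof}

For larger sets we need information about residue classes. When $q\in \cP$ and $z\in \ZZ$, write
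$$N_q(z)=\bigl|\{x\in \cE:x\equiv z\ ({\rm mod}\ q^k)\}\bigr|.$$
If $\cE$ were evenly distributed, then $N_q(z)$ would be of order $ZR^{-k}$. The next lemma shows that the mean of $N_q(z)^\theta$ over the sums $z=x+t^k$ is nearly as small as this would predict, however $\cE$ is distributed.

\begin{lemma}\label{lem32}
Suppose that $0\le n\le m$, and that $\cE$ is a short set with $Z\ge R$ elements. Then
$$\frac{1}{LZ}\sum_{q\in \cP}\sum_{z\in \ZZ}\rho_n(z;\cE)N_q(z)^\theta \ll (\log R)^{3/2}(ZR^{-k})^\theta .$$
\end{lemma}

\begin{proof}
The left hand side is equal to
$$\frac{1}{LZ|\cT_n|}\sum_{q\in \cP}\sum_{x\in \cE}\sum_{\bt\in \cT_n}N_q(x+t^k)^\theta .$$
Let $S_0$ be the contribution of the terms with $q\nmid t$, and $S_1$ that of the terms with $q\mid t$.

Fix $q,p_1,\ldots ,p_n\in \cP$ and $x,x'\in \cE$, and consider the integers $y$ for which
$$q\nmid p_1\cdots p_ny\quad \text{and}\quad (p_1\cdots p_ny)^k\equiv x'-x\pmod{q^k}.$$
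The group of units modulo $q^k$ is cyclic, so these integers lie in at most $k$ residue classes modulo $q^k$. Since $R^k<q^k\le Y$, at most $2kYR^{-k}$ of them belong to $[1,Y]$. On summing over $x'$ and $p_1,\ldots ,p_n$, we obtain
$$|\cT_n|^{-1}\sum_{\substack{\bt\in \cT_n\\ q\nmid t}}N_q(x+t^k)\le 2kZR^{-k}$$
for all $q$ and $x$. As $0<\theta<1$, it follows from H\"older's inequality that
\begin{equation}\label{3.2}
S_0\le (2kZR^{-k})^\theta .
\end{equation}

When $q\mid t$, we have $N_q(x+t^k)=N_q(x)$. For a given $q\in \cP$, the proportion of elements $\bt\in \cT_n$ with $q\mid t$ is at most $n/L+1/q\le (m+1)/L$. A second application of H\"older's inequality therefore gives
$$S_1\le \frac{m+1}{L}\Bigl( \frac{1}{LZ}\sum_{x\in \cE}\sum_{q\in \cP}N_q(x)\Bigr)^\theta .$$
If $x$ and $x'$ are distinct elements of $\cE$, then $0<|x-x'|\le R^{kB}$, and so $q^k$ divides $x-x'$ for at most $B$ primes $q\in \cP$. Hence, for each $x\in \cE$, one has
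$$\sum_{q\in \cP}N_q(x)\le L+BZ\ll Z.$$
Our choice of $\theta$ ensures that $1+\theta=k\theta\le 3/2$, and thus
\begin{equation}\label{3.3}
S_1\ll L^{-1-\theta}Z^\theta=(ZL^{-k})^\theta \ll (\log R)^{3/2}(ZR^{-k})^\theta .
\end{equation}
The lemma follows from (\ref{3.2}) and (\ref{3.3}).
\end{proof}

\section{The iterative process}
We now prove Theorem \ref{thm21} by induction on $n$, treating all short sets simultaneously. When $n=0$ there is nothing to prove, since $H_0(\cE)\le 0$ and $\lambda_0(Z)\ge 1$. Suppose then that $1\le n\le m$, and that the theorem holds with $n-1$ in place of $n$. Let $\cE$ be a short set with $Z$ elements, and abbreviate $\rho_n(z;\cE)$ to $\rho(z)$. The weights $\rho(z)/Z$ have sum $1$. Thus, by the concavity of the logarithm, every function $w$ that is positive on the support of $\rho$ satisfies
\begin{equation}\label{4.1}
\sum_z\rho(z)\log w(z)\le Z\log \Bigl( Z^{-1}\sum_z\rho(z)w(z)\Bigr).
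\end{equation}

If $Z\le R^{n+k}$, we take $w=\rho$ in (\ref{4.1}). Lemma \ref{lem31} then shows that $H_n(\cE)\le Z\log (R^{-n})$, which is sufficient. We may consequently assume that $Z>R^{n+k}$, and in this case
\begin{equation}\label{4.2}
(ZR^{-kn})^\theta>R^{k\theta-n}>R^{1-n}.
\end{equation}

We separate the first prime factor of $t$. When $p\in \cP$, put
$$\rho^{(p)}(z)=|\cT_{n-1}|^{-1}\bigl|\{\bt\in \cT_{n-1}:z-p^kt^k\in \cE\}\bigr|\quad \text{and}\quad \mu^{(p)}(z)=\lambda_{n-1}(N_p(z)).$$
Then $\rho(z)=L^{-1}\sum_p\rho^{(p)}(z)$, and we define likewise $\mu(z)=L^{-1}\sum_p\mu^{(p)}(z)$. Note that $\mu^{(p)}(z)$ is always positive.

\begin{lemma}\label{lem41}
Under the inductive hypothesis, one has
$$\sum_{z\in \ZZ}\rho(z)\log \frac{\rho(z)}{\mu(z)}\le Z\log \bigl( (\log R)^{2n-2}\bigr).$$
\end{lemma}

\begin{proof}
Let $p\in \cP$ and $0\le b<p^k$, and consider the set
$$\cE_{p,b}=\{u\in \ZZ:b+p^ku\in \cE\}.$$
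It has $N_p(b)$ elements. If it is empty, then $\rho^{(p)}$ vanishes on the residue class $b$ modulo $p^k$. Otherwise it is short, and for all $u\in \ZZ$ we have
$$\rho^{(p)}(b+p^ku)=\rho_{n-1}(u;\cE_{p,b})\quad \text{and}\quad \mu^{(p)}(b+p^ku)=\lambda_{n-1}(|\cE_{p,b}|).$$
In either case, the inductive hypothesis yields
$$\sum_{z\equiv b\ ({\rm mod}\ p^k)}\rho^{(p)}(z)\log \frac{\rho^{(p)}(z)}{\mu^{(p)}(z)}\le N_p(b)\log \bigl( (\log R)^{2n-2}\bigr).$$
Summing over $b$, we infer that
\begin{equation}\label{4.3}
\sum_{z\in \ZZ}\rho^{(p)}(z)\log \frac{\rho^{(p)}(z)}{\mu^{(p)}(z)}\le Z\log \bigl( (\log R)^{2n-2}\bigr).
\end{equation}
On the other hand, it follows from (\ref{2.4}) that for each $z$ one has
$$\rho(z)\log \frac{\rho(z)}{\mu(z)}\le \frac1L\sum_{p\in \cP}\rho^{(p)}(z)\log \frac{\rho^{(p)}(z)}{\mu^{(p)}(z)}.$$
We sum this inequality over $z$ and apply (\ref{4.3}) to complete the proof.
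\end{proof}

On combining Lemma \ref{lem41} with the case $w=\mu$ of (\ref{4.1}), we arrive at the bound
\begin{equation}\label{4.4}
H_n(\cE)\le Z\log \Bigl( (\log R)^{2n-2}Z^{-1}\sum_z\rho(z)\mu(z)\Bigr).
\end{equation}
By (\ref{2.3}), Lemma \ref{lem32} and (\ref{4.2}), however, we have
\begin{align*}
Z^{-1}\sum_z\rho(z)\mu(z)&=R^{1-n}+\frac{R^{-k(n-1)\theta}}{LZ}\sum_{q\in \cP}\sum_z\rho(z)N_q(z)^\theta \\
&\ll (\log R)^{3/2}(ZR^{-kn})^\theta .
\end{align*}
The implied constant depends only on $m$ and $k$. Since $R$ is large, the left hand side is therefore at most $(\log R)^2\lambda_n(Z)$. Substituting this bound into (\ref{4.4}), we complete the induction, and with it the proof of Theorem \ref{thm21}.

\section{The treatment of dense sets}
The factor $P^{-\eps}$ in Theorem \ref{thm3} is too costly when $Z$ is close to $P^k$, and in that range we turn to the circle method. Put
$$f(\xi)=\sum_{1\le t\le P}e(\xi t^k).$$
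Let $\grM$ be the set of $\xi\in [0,1)$ for which $|q\xi-a|\le P^{1-k}$ for some coprime integers $a$ and $q$ with $0\le a\le q\le P$, and let $\grm$ be its complement in $[0,1)$. The estimates that we need are classical.

\begin{lemma}\label{lem51}
One has
$$\sup_{\xi\in \grm}|f(\xi)|\ll P^{1-\delta}\quad \text{and}\quad \int_\grM|f(\xi)|^{k+2}\dd\xi\ll P^2.$$
\end{lemma}

\begin{proof}
The first bound follows from Dirichlet's theorem and Weyl's inequality \cite[Lemma 2.4]{Vau1997}, which give $f(\xi)\ll P^{1-2\delta+\eps}$ on $\grm$. When $\xi\in \grM$, with $a$ and $q$ as above, it follows from \cite[Theorem 4.1 and Lemmata 2.8 and 4.3--4.5]{Vau1997} that
$$f(\xi)\ll \kappa(q)P(1+P^k|\xi-a/q|)^{-1/k}+P^{1/2+\eps}.$$
Here $\kappa$ is multiplicative, with $\kappa(p^{uk+1})=kp^{-u-1/2}$ and $\kappa(p^{uk+v})=p^{-u-1}$ for $u\ge 0$ and $2\le v\le k$. The measure of $\grM$ is $O(P^{2-k})$, and so
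$$\int_\grM|f(\xi)|^{k+2}\dd\xi\ll P^2\sum_{q=1}^\infty q\kappa(q)^{k+2}+P^{3-k/2+\eps}.$$
The series converges, since its Euler factors are $1+O(p^{-3/2})$, and the second bound follows.
\end{proof}

\begin{lemma}\label{lem52}
Let $h\in \{1,2\}$, and suppose that $\cE$ is a set of $Z$ integers with $P^{k-\delta}\le Z\le P^k$. Then
$$|\cE+h\cK(P)|\gg Z(P^k/Z)^{2h/(k+2)}.$$
\end{lemma}

\begin{proof}
Define $g$ as in (\ref{2.2}), and write $\nu=2h/(k+2)$, so that $0<\nu<1$. Parseval's identity and the bound $|g(\xi)|\le Z$ show that $\int_0^1|g(\xi)|^r\dd\xi\le Z^{r-1}$ for $r\ge 2$. Hence, by H\"older's inequality and Lemma \ref{lem51}, we have
\begin{align*}
\int_\grM|f(\xi)^hg(\xi)|^2\dd\xi&\le \Bigl( \int_\grM|f(\xi)|^{k+2}\dd\xi\Bigr)^\nu \Bigl( \int_0^1|g(\xi)|^{2/(1-\nu)}\dd\xi\Bigr)^{1-\nu}\\
&\ll P^{2\nu}Z^{1+\nu}=P^{2h}Z(Z/P^k)^\nu .
\end{align*}
The corresponding integral over $\grm$ is $O(P^{2h-2h\delta}Z)$. This satisfies the same bound, because $(Z/P^k)^\nu\ge P^{-\delta}$. Finally, orthogonality and Cauchy's inequality give
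\begin{equation}\label{5.1}
(P^hZ)^2\le |\cE+h\cK(P)|\int_0^1|f(\xi)^hg(\xi)|^2\dd\xi,
\end{equation}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $|\cE+\cK(P)|=PZ^{1-1/k}\Omega$. We must show that $\Omega\gg \min\{Z,P^k/Z\}^\eta$, and we distinguish three ranges for $Z$.

When $Z\le P^{1/2}$, it follows from (\ref{3.1}) that
$$\int_0^1|f(\xi)g(\xi)|^2\dd\xi\ll PZ+P^\eps Z^2\ll PZ.$$
The inequality (\ref{5.1}) is valid for every finite set $\cE$, and so $\Omega\gg Z^{1/k}$.

When $P^{1/2}<Z<P^{k-\delta}$, we apply Theorem \ref{thm3} with $\eps$ small in terms of $k$. Since $\theta-1/k=1/(k(k-1))$, we obtain
$$\Omega\gg P^{-\eps}\min\bigl\{Z^{1/k},(P^k/Z)^{1/(k(k-1))}\bigr\}\ge P^{\delta/k^2}=P^{k\eta}\ge Z^\eta .$$

When $P^{k-\delta}\le Z\le P^k$, Lemma \ref{lem52} gives
$$\Omega\gg (P^k/Z)^{2/(k+2)-1/k}\ge (P^k/Z)^\eta .$$
The required bound therefore holds in every case.
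\end{proof}

\section{The impact function}
We come to the proof of Theorem \ref{thm1}. Let $c=c(k)>0$ be an admissible implied constant in Theorem \ref{thm2}, and fix an integer $T=T(k)\ge 8$ with $c(T/8)^\eta\ge 16$. We suppose that $\alpha$ is sufficiently small in terms of $k$, and put
$$M=\lfloor 1/\alpha\rfloor,\qquad \psi=\min_{1\le n\le M}\frac{\lceil n^{1/k}\rceil}{n},\qquad \beta=\frac{\lceil M^{1/k}\rceil}{M}.$$
Then
\begin{equation}\label{6.1}
\alpha^{1-1/k}\le \psi\le \beta\le 2M^{1/k-1}\le 4\alpha^{1-1/k}.
\end{equation}
Note also that for integers $a$ and $n$ with $1\le a\le n$, one has
\begin{equation}\label{6.2}
|(a+\cK)\cap [1,n]|=\lceil (n-a+1)^{1/k}\rceil .
\end{equation}

The upper bound is immediate. The set
\begin{equation}\label{6.3}
\cA_0=\{1\}\cup \{M+1,M+2,\ldots\}
\end{equation}
has density $1/M\ge \alpha$, and $\cA_0+\cK$ coincides with $1+\cK$ on $[1,M]$. Thus $\phi_k(\alpha)\le \psi$, by (\ref{6.2}).

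For the lower bound, let $\cA$ be any set with $\sigma(\cA)\ge \alpha$, list its elements as $a_1<a_2<\ldots$, and write
$$C(n)=|(\cA+\cK)\cap [1,n]|.$$
Necessarily $a_1=1$, and so $C(n)\ge \psi n$ for $1\le n\le M$. Exactly $j$ elements of $\cA$ are smaller than $a_{j+1}$, whence $a_{j+1}-1\le j/\alpha$. It follows that
\begin{equation}\label{6.4}
a_2\le M+1\quad \text{and}\quad a_{j+1}-1\le j(M+1)\quad (j\ge 0).
\end{equation}
The next two lemmata deal with $n>M$.

\begin{lemma}\label{lem61}
When $M<n\le TM$, one has $C(n)\ge \beta n$.
\end{lemma}

\begin{proof}
We first show that $C(M+1)\ge \lceil M^{1/k}\rceil+1$. The set $1+\cK$ supplies $\lceil M^{1/k}\rceil$ integers in $[1,M]$, so the claim is clear if $a_2=M+1$. Otherwise $2\le a_2\le M$. Then $a_2$ and $a_2+1$ both lie in $(\cA+\cK)\cap [1,M+1]$. They cannot both lie in $1+\cK$, since no two positive $k$th powers differ by $1$, and the claim again follows. Consequently, when $M<n\le M+M^{1/2}$, we find from (\ref{6.1}) that
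$$\beta n\le \lceil M^{1/k}\rceil+2M^{1/k-1/2}\le \lceil M^{1/k}\rceil+1\le C(n).$$

Suppose next that $M+M^{1/2}<n\le TM$, and put $x=n/M$. We use the translates $a_{j+1}+\cK$ with $0\le j<x$, of which there are at most $T$. By (\ref{6.2}) and (\ref{6.4}), the number of elements of $a_{j+1}+\cK$ in $[1,n]$ is at least
$$\max\{0,n-jM-j\}^{1/k}\ge M^{1/k}(x-j)^{1/k}-T.$$
By (\ref{3.1}) and (\ref{6.4}), any two of these translates have $O(M^\eps)$ elements in common. Since $\beta n\le M^{1/k}x+T$, we deduce that
\begin{equation}\label{6.5}
C(n)-\beta n\ge M^{1/k}D(x)-O(M^\eps),
\end{equation}
where
$$D(x)=\sum_{0\le j<x}(x-j)^{1/k}-x.$$
When $1<x\le 3/2$, one has
$$D(x)\ge (x-1)^{1/k}-(x-1)\ge \tfrac14(x-1)^{1/k}.$$
When $x>3/2$, on the other hand,
$$D(x)\ge x^{1/k}+\sum_{1\le j<x}\min\{1,x-j\}-x=x^{1/k}-1\gg 1.$$
As $x-1>M^{-1/2}$, we have $M^{1/k}D(x)\gg M^{1/(2k)}$ in both cases. The right hand side of (\ref{6.5}) is therefore positive when $M$ is large.
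\end{proof}

\begin{lemma}\label{lem62}
When $n>TM$, one has $C(n)\ge \beta n$.
\end{lemma}

\begin{proof}
Take $P=\lfloor (n/2)^{1/k}\rfloor$. Since $n$ is large, we have $n/4\le P^k\le n/2$, and hence $\alpha P^k\ge \alpha TM/4\ge T/8\ge 1$. The hypothesis $\sigma(\cA)\ge \alpha$ allows us to choose a set $\cE\subseteq \cA\cap [1,P^k]$ with exactly $Z=\lceil \alpha P^k\rceil$ elements. Then $Z\le 2\alpha P^k$, and so
$$\min\{Z,P^k/Z\}\ge \min\{T/8,1/(2\alpha)\}=T/8.$$
Moreover $\cE+\cK(P)\subseteq [1,n]$. Thus Theorem \ref{thm2} and (\ref{6.1}) yield
$$C(n)\ge c(T/8)^\eta P(\alpha P^k)^{1-1/k}\ge 4\alpha^{1-1/k}n\ge \beta n.\qedhere$$
\end{proof}

Since $\beta\ge \psi$, we now know that $C(n)\ge \psi n$ for all $n\in \NN$. Hence $\phi_k(\alpha)=\psi$. The inequality (\ref{1.1}) is trivial when $\sigma(\cA)=0$, and otherwise it follows from (\ref{6.1}) on taking $\alpha=\sigma(\cA)$. This proves Theorem \ref{thm1}.

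\begin{proof}[Proof of Corollary \ref{cor5}]
With $\cA_0$ as in (\ref{6.3}), the set $\cA_0+\cK+\cK$ has at most $4M^{2/k}$ elements in $[1,M]$. Its density is therefore at most $4\sigma(\cA_0)^{1-2/k}$, and on letting $M\to \infty$ we see that the exponent cannot be reduced.

Now let $\cA$ be any set of density $\alpha>0$, where $\alpha$ need no longer be small. Since $1\in \cA$, it suffices to count the elements of $\cA+\cK+\cK$ in $[1,n]$ when $n\ge 3$. Put $P=\lfloor (n/3)^{1/k}\rfloor$ and $\cE=\cA\cap [1,P^k]$. Then $Z=|\cE|$ satisfies $\alpha P^k\le Z\le P^k$, and $\cE+2\cK(P)\subseteq [1,n]$. If $Z\ge P^{k-\delta}$, then since $4/(k+2)\ge 2/k$, Lemma \ref{lem52} gives
$$|\cE+2\cK(P)|\gg P^2Z^{1-2/k}\gg \alpha^{1-2/k}n.$$
Otherwise $\alpha<P^{-\delta}$. By (\ref{1.2}), we have $|\cE+\cK(P)|\gg W$, where $W=PZ^{1-1/k}\ge P$. The function $\min\{Pw,P^{k\theta}w^{1-\theta}\}$ increases with $w$, and is equal to its second entry when $w\ge P$. An application of Theorem \ref{thm3} to the set $\cE+\cK(P)$ therefore shows that
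$$|\cE+2\cK(P)|\gg P^{k\theta-\eps}W^{1-\theta}=P^{2-\eps}Z^{1-2/k}\gg \alpha^{1-2/k+\eps/\delta}n.$$
As $\eps$ is arbitrary, the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of information theory}, 2nd edition, Wiley, Hoboken, 2006.

\bibitem{Dav} M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.

\bibitem{DW} M. Davidson and T. D. Wooley, \emph{Efficient differencing and linear bounds in the Waring--Siegel problem}, arXiv:2611.38310.

\bibitem{ENR} G. Elekes, M. B. Nathanson and I. Z. Ruzsa, \emph{Convexity and sumsets}, J. Number Theory \textbf{83} (2000), 194--201.

\bibitem{Erd} P. Erd\H os, \emph{On the arithmetical density of the sum of two sequences one of which forms a basis for the integers}, Acta Arith. \textbf{1} (1936), 197--200.

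\bibitem{Gal} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{KW1} K. Kawada and T. D. Wooley, \emph{Relations between exceptional sets for additive problems}, J. London Math. Soc. (2) \textbf{82} (2010), 437--458.

\bibitem{KW2} K. Kawada and T. D. Wooley, \emph{Davenport's method and slim exceptional sets: the asymptotic formulae in Waring's problem}, Mathematika \textbf{56} (2010), 305--321.

\bibitem{Khi} A. Khintchine, \emph{\"Uber ein metrisches Problem der additiven Zahlentheorie}, Mat. Sbornik \textbf{40} (1933), 180--189.

\bibitem{Plu} H. Pl\"unnecke, \emph{Eine zahlentheoretische Anwendung der Graphentheorie}, J. Reine Angew. Math. \textbf{243} (1970), 171--183.

\bibitem{Ruz1988} I. Z. Ruzsa, \emph{On an additive property of squares and primes}, Acta Arith. \textbf{49} (1988), 281--289.

\bibitem{Ruz2009} I. Z. Ruzsa, \emph{Sumsets and entropy}, Random Structures Algorithms \textbf{34} (2009), 1--10.

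\bibitem{Vau1989} R. C. Vaughan, \emph{A new iterative method in Waring's problem}, Acta Math. \textbf{162} (1989), 1--71.

\bibitem{Vau1997} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd edition, Cambridge University Press, Cambridge, 1997.

\bibitem{Woo} T. D. Wooley, \emph{Large improvements in Waring's problem}, Ann. of Math. (2) \textbf{135} (1992), 131--164.

\end{thebibliography}

\end{document}
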